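\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cci}{C_c^\infty}
\newcommand{\ms}{\mu^\Sigma}
\newcommand{\ns}{\nu^\Sigma}
\newcommand{\xb}{\bar x}
\newcommand{\xib}{\bar\xi}
\newcommand{\Hel}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Sharp Bounds for Generalized Fourier Coefficients of Restricted Eigenfunctions}
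\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\phi_h\}$ be Laplace eigenfunctions or quasimodes on a compact Riemannian manifold, and let $\{\psi_h\}$ be functions on a submanifold $H$ of codimension $k$. We bound $\limsup h^{\frac{k-1}{2}}|\langle\phi_h,\psi_h\rangle_{L^2(H)}|$ by the Hellinger affinity of two explicit measures built from the defect measures of $\phi_h$ and $\psi_h$. The bound is attained, constant included. For $k\ge3$ it needs no assumption on the wavefront set of $\psi_h$. For $k=1,2$ it holds under a weighted $L^2$ condition at the glancing set, with the optimal exponent. We deduce a dynamical criterion for a little-$o$ improvement. For quasimodes the criterion is necessary and sufficient when $H$ is a hypersurface, and we show that it is not necessary in codimension two.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

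Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n\ge2$, and let $\{\phi_h\}$ satisfy
\[
(-h^2\Delta_g-1)\phi_h=0,\qquad \|\phi_h\|_{L^2(M)}=1,
\]
along a sequence $h\to0^+$. Let $H\subset M$ be a smooth, closed, embedded submanifold of codimension $k\ge1$. Expanding $\phi_h|_H$ in an eigenbasis of $H$ leads to the inner products $\langle\phi_h,\psi_h\rangle_{L^2(H)}$, with $\psi_h$ an eigenfunction of $H$. Following Brown \cite{Bro}, we allow $\{\psi_h\}$ to be a general sequence of functions on $H$, and we call these inner products generalized Fourier coefficients. Their natural size is $h^{\frac{1-k}2}$. In this article we find the best bound for them in terms of defect measures, and we study when the natural size is reached.

\subsection{Summary of Existing Results}
Zelditch \cite{Zel} proved that $\int_H\phi_h\,d\sigma_H=O(h^{\frac{1-k}2})$. For a fixed weight $\psi_h=w$, Canzani, Galkowski and Toth \cite{CGT,CG} controlled the implied constant by the defect measure of $\phi_h$. They obtained a little-$o$ improvement when almost no conormal direction is recurrent. When $H$ is a point, such results are due to Sogge, Toth and Zelditch \cite{STZ} and to Galkowski \cite{Gal19}. Non-recurrence can be weakened to the absence of an absolutely continuous invariant measure for the first return map. This was shown for points in \cite{SZ,Gal19}, and for $\psi_h\equiv1$ by Wyman and Xi \cite{WX}. For points in real analytic manifolds, Sogge and Zelditch \cite{SZ} also proved a converse for quasimodes.

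Oscillating weights on curves were considered by Xi \cite{Xi}, and sums of squares of Fourier coefficients by Wyman, Xi and Zelditch \cite{WXZ}. The work closest to ours is \cite{Bro}. It assumes that $A=\WF(\psi_h)$ is a compact subset of the open coball bundle $B^*H$. The defect measures of $\phi_h$ and $\psi_h$ then induce measures $\mu^A$ and $\nu^A$ on the set of unit covectors above $A$. If $f_A$ is the density of the absolutely continuous part of $\mu^A$ with respect to $\nu^A$, then \cite[Theorem 1.2]{Bro} states that
\begin{equation}\label{e:brown}
\limsup_{h\to0^+}h^{\frac{k-1}2}|\langle\phi_h,\psi_h\rangle_{L^2(H)}|\le C_{n,k}\Big(\int(1-|\xi'|^2)^{\frac{k-2}2}f_A\,d\nu^A\Big)^{1/2}.
\end{equation}
A little-$o$ improvement follows when the recurrent set is $\nu^A$-null \cite[Theorem 1.1]{Bro}. If $\nu^A$ has a continuous density on a smooth submanifold, the square root can be moved inside the integral, with another unspecified constant \cite[Theorem 1.3]{Bro}.

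Removing the assumption on $A$ requires estimates near the glancing set $S^*H$. Burq, G\'erard and Tzvetkov \cite{BGT} showed that $\|\phi_h\|_{L^2(H)}=O(h^{\frac{1-k}2})$ for $k\ge3$. For $k=2$, Wang and Zhang \cite{WZ} recently proved that this holds in the analytic category and fails for some smooth $H$. For $k=1$, Galkowski \cite{Gal16}, building on \cite{CHT,Tac}, bounded $(1+h^2\Delta_H)_+^s\phi_h|_H$ for $s>\frac14$ when $H$ is curved or totally geodesic. For general $H$ his estimates stop at distance $h^{2/3}$ from the glancing set. He conjectured that they extend down to distance $h$, with $s=\frac14$.

\subsection{Statement of Results}
Put
\[
P=\tfrac12(-h^2\Delta_g-1),\qquad R=1+h^2\Delta_H,
\]
and let $\varphi_t$ be the unit speed geodesic flow on $S^*M$. A sequence $\{u_h\}$ is \emph{compactly microlocalized} if $(1-\Op(\chi))u_h=O_{C^\infty}(h^\infty)$ for some $\chi\in\cci(T^*M)$. As in \cite{Bro}, a \emph{quasimode} is a compactly microlocalized sequence with $\|\phi_h\|_{L^2(M)}=1$ and $\|P\phi_h\|_{L^2(M)}=o(h)$. A \emph{local quasimode} is a compactly microlocalized sequence, bounded in $L^2(M)$, such that $P\phi_h=o(h)$ in $L^2$ of a fixed neighborhood of $H$.

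We call $\{\psi_h\}$ \emph{admissible} if it is bounded in $L^2(H)$ and, in case $k\le2$,
\begin{equation}\label{e:adm}
\|(h+|R|)^{-s}\psi_h\|_{L^2(H)}=O(1)\qquad\text{for some }s>\tfrac{2-k}4.
\end{equation}
Thus every bounded sequence is admissible when $k\ge3$. In any codimension, so is every bounded sequence whose wavefront set avoids $S^*H$.

On $B^*H$ let $r=(1-|\xi'|^2)^{1/2}$. The unit covectors based on $H$ and not tangent to it form the manifold
\[
\Sigma=\{(x',\xi'+r\omega):\ (x',\xi')\in B^*H,\ \omega\in SN^*_{x'}H\},
\]
and $\pi:T^*_HM\to T^*H$ projects $\Sigma$ onto $B^*H$. If $k=n$, the variables $x',\xi'$ are absent and $r=1$. Let $\nu$ be a finite measure on $T^*H$, and let $\mu$ be a finite measure on $T^*M$ which near $H$ is carried by $S^*M$ and flow invariant. We define Radon measures on $\Sigma$ by
\begin{equation}\label{e:measures}
d\ns=(2\pi)^{1-k}r^{k-2}\,d\omega\,d\nu(x',\xi'),\qquad
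\ms(K)=\lim_{T\to0^+}\frac1{2T}\,\mu\Big(\bigcup_{|t|\le T}\varphi_t(K)\Big)\quad(K\text{ compact}).
\end{equation}
Here $d\omega$ is surface measure on $S^{k-1}$, which is counting measure if $k=1$. Let $\mathcal I$ be the set of flow invariant probability measures on $S^*M$.

\begin{theorem}\label{t:dyn}
Let $\nu$ be the defect measure of an admissible sequence. Consider the following statements.
\begin{itemize}
\item[(D)] $\ms\perp\ns$ for every $\mu\in\mathcal I$.
\item[(O)] $\langle\phi_h,\psi_h\rangle_{L^2(H)}=o(h^{\frac{1-k}2})$ for every sequence $h\to0^+$, every quasimode $\{\phi_h\}$, and every admissible $\{\psi_h\}$ with defect measure $\nu$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] In every codimension, {\rm(D)} implies {\rm(O)}.
\item[(b)] If $k=1$, then {\rm(D)} and {\rm(O)} are equivalent.
\item[(c)] There are a real analytic metric on $S^2\times S^1$, an analytic closed curve $H$, and a probability measure $\nu$ with compact support in $B^*H$, for which {\rm(O)} holds and {\rm(D)} fails.
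\end{itemize}
\end{theorem}

By Poincar\'e recurrence, the hypothesis of \cite[Theorem 1.1]{Bro} implies (D); see \cite[Lemma 5.1]{Bro}. Example \ref{x:torus} shows that (D) is strictly weaker. When $\WF(\psi_h)\Subset B^*H$, part (a) could also be deduced from \eqref{e:brown}. What is new is the larger class of $\psi_h$, together with (b) and (c). If $\nu$ is a probability measure with compact support in $B^*H$, the sequences constructed in the proof of (b) satisfy the standing assumptions of \cite{Bro}.

Our main estimate uses the Hellinger affinity of two measures $m_i=f_i\,m$,
\[
\Hel(m_1,m_2)=\int\sqrt{f_1f_2}\,dm,
\]
which does not depend on the choice of $m$.

\begin{theorem}\label{t:main}
Let $\{\phi_h\}$ be a local quasimode with defect measure $\mu$, and let $\{\psi_h\}$ be admissible with defect measure $\nu$. Write $\ms=f\ns+\lambda^\Sigma$ with $\lambda^\Sigma\perp\ns$. Then
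\begin{equation}\label{e:main}
\limsup_{h\to0^+}h^{\frac{k-1}2}|\langle\phi_h,\psi_h\rangle_{L^2(H)}|\le\Hel(\ms,\ns)=\int_\Sigma\sqrt f\,d\ns .
\end{equation}
Conversely, suppose that $\{\psi_h\}$ is microlocalized in a compact subset of $B^*H$. For every nonnegative $f\in L^1(\ns)$ there is a local quasimode with $\ms=f\ns$ for which equality holds in \eqref{e:main}.
\end{theorem}

In the notation of \eqref{e:brown}, where the flow has speed two and $\nu^A$ has mass one, the right side of \eqref{e:main} is
\[
\Big(\frac{|S^{k-1}|}{2(2\pi)^{k-1}}\Big)^{1/2}\int\sqrt{(1-|\xi'|^2)^{\frac{k-2}2}f_A}\ d\nu^A .
\]
By Jensen's inequality this implies \eqref{e:brown}. It also gives \cite[Theorem 1.3]{Bro} with no regularity assumption on $\nu^A$ and with the optimal constant. Taking $\psi_h=w$ gives the optimal constant in \cite[Theorem 6]{CG} for the Laplacian. Exact eigenfunctions can give equality too (Example \ref{x:product}).

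Theorem \ref{t:dyn} has a quantitative form. Let $\cM(\nu)$ be the supremum of the left side of \eqref{e:main} over all the sequences in (O), and let
\[
\cD(\nu)=\sup_{\mu\in\mathcal I}\Hel(\ms,\ns).
\]
For a Borel set $E\subset\Sigma$, the frequency of visits to $E$ is
\[
F_E(\rho)=\lim_{\ep\to0^+}\liminf_{T\to\infty}\frac1T\#\{t\in[0,T]:\ \varphi_t\rho\in E\cap\{r\ge\ep\}\}.
\]
Let $\cP\subset S^*M$ be the open invariant set of points which have a neighborhood consisting of periodic points with uniformly bounded periods.

\begin{theorem}\label{t:quant}
Let $\nu$ be the defect measure of an admissible sequence, and let $\ns$ be carried by the Borel set $E\subset\Sigma$. Then
\begin{equation}\label{e:quant}
\cM(\nu)\le\cD(\nu)\le\Big(\int_\Sigma F_E\,d\ns\Big)^{1/2}.
\end{equation}
If $k=1$ and $\ns(\cP\cap\Sigma)=0$, then also $\cM(\nu)\ge\frac12\cD(\nu)$.
\end{theorem}

For $k\ge3$ we may take $\psi_h$ to be a multiple of $\phi_h|_H$. This gives a dynamical form of the restriction estimate of \cite{BGT}.

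\begin{corollary}\label{c:restr}
If $k\ge3$, every quasimode satisfies
\[
\limsup_{h\to0^+}h^{k-1}\|\phi_h\|^2_{L^2(H)}\le(2\pi)^{1-k}\sup_{(x',\xi')\in B^*H}r^{k-2}\int_{S^{k-1}}F_\Sigma(x',\xi'+r\omega)\,d\omega .
\]
In particular $\|\phi_h\|_{L^2(H)}=o(h^{\frac{1-k}2})$ if $F_\Sigma$ vanishes almost everywhere on each fiber of $\Sigma$.
\end{corollary}

For $k\le2$, condition \eqref{e:adm} is dual to the following estimate, which holds for every smooth $H$.

\begin{theorem}\label{t:weight}
Let $k\le2$ and $s>\frac{2-k}4$. If $\{u_h\}$ is compactly microlocalized and $\|u_h\|_{L^2(M)}+h^{-1}\|Pu_h\|_{L^2(M)}=O(1)$, then
\[
\|(h+|R|)^su_h|_H\|_{L^2(H)}=O(h^{\frac{1-k}2}).
\]
\end{theorem}

For $k=1$ this is the estimate conjectured in \cite{Gal16}, with any $s>\frac14$ in place of $\frac14$. The endpoint $s=\frac{2-k}4$ is false: see Example \ref{x:endpoint} for $k=1$, and \cite[Theorem 2]{WZ} for $k=2$.

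Our converse results concern quasimodes, not exact eigenfunctions. We do not determine the best constant in place of $\frac12$ in Theorem \ref{t:quant}, and we do not characterize (O) when $k\ge2$.

\subsection{Examples}

\begin{example}[Equality for eigenfunctions]\label{x:product}
Let $M=S^k\times N$ and $H=\{y_0\}\times N$. Let $\phi_h=Z_l\otimes\psi_h$, where $Z_l$ is the normalized zonal harmonic of degree $l$ with pole $y_0$, and $\psi_h$ is a normalized eigenfunction of $N$. Suppose that $hl\to r_0\in(0,1]$. Along a subsequence, $\psi_h$ has a defect measure $\nu$, which is a probability measure on $\{r=r_0\}$. Here $F_\Sigma=r/2\pi$, and
\[
h^{k-1}|\langle\phi_h,\psi_h\rangle_{L^2(H)}|^2=h^{k-1}Z_l(y_0)^2\longrightarrow(2\pi)^{-k}|S^{k-1}|\,r_0^{k-1}=\int F_\Sigma\,d\ns .
\]
Hence \eqref{e:main} and both inequalities in \eqref{e:quant} are equalities. For $r_0=1$ and $k\ge3$, so is Corollary \ref{c:restr}.
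\end{example}

\begin{example}[Every direction recurrent]\label{x:torus}
Let $M=\R^2/\Z^2$ and $H=\{y=0\}$. Take $\nu=m(dx)\otimes\delta_{\xi'=\sigma}$, where $0<\sigma<1$ and $\sigma/\sqrt{1-\sigma^2}$ is irrational. The part of $\Sigma$ above $\{\xi'=\sigma\}$ consists of two circles, and the return map is an irrational rotation of each. So all of its points are recurrent. For $\mu\in\mathcal I$, the measure $\ms$ is a multiple of $dx$ on each circle. Therefore (O) holds if and only if $m\perp dx$.
\end{example}

\begin{example}[The exponent in \eqref{e:adm} is optimal]\label{x:adm}
Let $k\le2$ and $k<n$. Take $M=S^n$, a great sphere $H=S^{n-k}$ containing the circle $\{x_1^2+x_2^2=1\}$, and $\phi_h=c_l(x_1+ix_2)^l$. Then $\|\phi_h\|_{L^2(H)}\asymp h^{-k/4}$, and $\phi_h|_H$ is an eigenfunction of $R$ with eigenvalue $\asymp h$. The sequence $\psi_h=h^{\frac{2-k}4}\phi_h|_H/\|\phi_h\|_{L^2(H)}$ satisfies the bound in \eqref{e:adm} with $s=\frac{2-k}4$, and $\ns=0$. However, $\langle\phi_h,\psi_h\rangle_{L^2(H)}\asymp h^{\frac{1-k}2}$. So Theorems \ref{t:dyn}(a) and \ref{t:main} fail at this exponent.
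\end{example}

\begin{example}[Failure of Theorem \ref{t:weight} at $s=\frac14$]\label{x:endpoint}
Let $\phi_h=c_l(x_1+ix_2)^l$ on $S^2$. In longitude $t$ and latitude $y$, let $H$ be a closed curve which agrees with $y=e^{-1/t^2}\sin(1/t)$ near $t=0$. It crosses the equator transversally infinitely often. Near the equator, $|\phi_h|^2\sim(2\pi)^{-1}(\pi h)^{-1/2}e^{-y^2/h}$. Near a crossing whose angle has sine $r_j$, the function $\phi_h|_H$ is therefore a wave packet with squared norm $(2\pi r_j)^{-1}+o(1)$, centered at a point where $r=r_j$. Let $a\in\cci(B^*H;[0,1])$ equal one at $N$ of these centers. Then
\[
\liminf_{h\to0^+}\|\Op(a)R_+^{1/4}\phi_h|_H\|^2_{L^2(H)}\ge N/2\pi .
\]
Since $N$ is arbitrary, $\|R_+^{1/4}\phi_h|_H\|_{L^2(H)}\to\infty$.
\end{example}

\subsection{Organization of the paper}
In Section \ref{s:main} we deduce Theorem \ref{t:main} from two propositions. The first discards the glancing and elliptic regions, and is proved in Section \ref{s:glancing} together with Theorem \ref{t:weight}. The second describes the wave emitted by $\psi_h$, and is proved in Section \ref{s:emit}. Section \ref{s:rec} contains the proofs of Theorems \ref{t:dyn} and \ref{t:quant} and of Corollary \ref{c:restr}.

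\section{Proof of Theorem \ref{t:main}}\label{s:main}

In place of the geodesic beam decomposition of \cite{Bro,CG}, we write the coefficient as an inner product in $L^2(M)$ between $\phi_h$ and a wave emitted by $\psi_h$. We then compare the defect measures of these two functions.

\subsection{Preliminaries}
We use the semiclassical calculus of \cite{Zwo}, and often drop the subscript $h$. Unlabeled norms are $L^2$ norms. Let $\Gamma$ denote restriction to $H$, let $U(t)=e^{-itP/h}$, and let $p=\frac12(|\xi|_g^2-1)$. We write $\varphi_t=\exp(tH_p)$ on all of $T^*M$. Fix $\Theta=\Theta_0(P)$, where $\Theta_0\in\cci((-\frac14,\frac14))$ is real and equals one near $0$. Fix also $\beta\in C^\infty(\R;[0,1])$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$.

Geodesics issued from a compact set $K\subset\Sigma$ leave $H$ at once, uniformly. So for small $t_0$ the map $(t,\rho)\mapsto\varphi_t\rho$ embeds a neighborhood of $[-t_0,t_0]\times K$ in $\R\times\Sigma$ into $S^*M$. If $\mu$ is invariant near $H$, then in these coordinates
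\begin{equation}\label{e:box}
\mu=dt\otimes\ms\quad\text{on the tube }\textstyle\bigcup_{|t|\le t_0}\varphi_t(K).
\end{equation}

\begin{proposition}\label{p:loc}
Let $\{u_h\}$ be compactly microlocalized with $\|u_h\|+h^{-1}\|Pu_h\|=O(1)$, and let $\{\psi_h\}$ be admissible. Then $h^{\frac{k-1}2}\langle\Gamma u_h,\psi_h\rangle=O(1)$, and
\[
\lim_{\ep\to0^+}\limsup_{h\to0^+}h^{\frac{k-1}2}|\langle\Gamma u_h,\psi_h-\beta(R/\ep)\psi_h\rangle|=0.
\]
\end{proposition}

Dividing $u_h$ by $h+\|u_h\|+h^{-1}\|Pu_h\|$, we see that for such sequences
\begin{equation}\label{e:small}
\|u_h\|+h^{-1}\|Pu_h\|=o(1)\quad\Longrightarrow\quad h^{\frac{k-1}2}\langle\Gamma u_h,\psi_h\rangle=o(1).
\end{equation}

\begin{proposition}\label{p:emit}
For each compact $K\subset B^*H$ the following holds for all small $t_0>0$. Let $\{\psi_h\}$ be bounded and microlocalized in $K$, with defect measure $\nu$. Let $B_s$ be a smooth family of compactly microlocalized pseudodifferential operators of order zero, microsupported in $\{|p|\le\frac14\}$ and vanishing for $|s|\ge2t_0$. Then
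\[
h^{k-1}\int\langle\Gamma B_sU(s)\Gamma^*\psi_h,\psi_h\rangle\,ds\longrightarrow\int_\Sigma\sigma(B_0)\,d\ns .
\]
\end{proposition}

In the setting of Proposition \ref{p:emit}, for real $\chi\in\cci((-t_0,t_0))$, define
\[
w_\chi=h^{\frac{k-1}2}\int\chi(t)U(t)\Theta\Gamma^*\psi_h\,dt .
\]
For $a\in\cci(T^*M)$ or $a=1$, apply the proposition with
\[
B_s=\int\chi(t)\chi(t+s)\,\Theta U(-t)\Op(a)U(t)\Theta\,dt.
\]
By Egorov's theorem we obtain
\begin{equation}\label{e:wmeasure}
\langle\Op(a)w_\chi,w_\chi\rangle\longrightarrow\int_\Sigma\int\chi(t)^2a(\varphi_t\rho)\,dt\,d\ns(\rho).
\end{equation}
Thus $w_\chi$ is bounded and compactly microlocalized, and its defect measure is $\chi^2dt\otimes\ns$.

The next lemma quantifies the familiar orthogonality of sequences with mutually singular defect measures \cite{Ger}.

\begin{lemma}\label{l:hel}
If $\{u_h\}$ and $\{w_h\}$ are bounded and compactly microlocalized, with defect measures $m_1$ and $m_2$, then $\limsup|\langle u_h,w_h\rangle|\le\Hel(m_1,m_2)$.
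\end{lemma}

\begin{proof}
For real $a\in\cci(T^*M)$ we have $\langle u,w\rangle=\langle\Op(e^a)u,\Op(e^{-a})w\rangle+o(1)$. Hence
\[
\limsup|\langle u,w\rangle|\le\tfrac12\int e^{2a}dm_1+\tfrac12\int e^{-2a}dm_2 .
\]
By approximation this holds for every bounded real Borel function $a$. Write $m_i=f_i\,(m_1+m_2)$, take $e^{2a}=(f_2+\ep)^{1/2}(f_1+\ep)^{-1/2}$, and let $\ep\to0$. Each of the two integrands is at most $1+\ep$ with respect to $m_1+m_2$, and tends to $\sqrt{f_1f_2}$.
\end{proof}

\subsection{Proof of the inequality}
After multiplying $\phi$ by a cutoff equal to one near $H$, we may assume that $F=h^{-1}P\phi$ is bounded in $L^2(M)$ and is $o(1)$ near $H$. The sequence $\beta(R/\ep)\psi$ is microlocalized in $K=\{r^2\ge\ep\}$, and its defect measure is at most $\nu$. By Proposition \ref{p:loc}, it suffices to treat $\psi$ microlocalized in such a set $K$.

Take $t_0$ small and $\chi\ge0$ with $\int\chi=1$. Put $e=\phi-\int\chi(t)\Theta U(-t)\phi\,dt$, so that
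\[
h^{\frac{k-1}2}\langle\Gamma\phi,\psi\rangle=\langle\phi,w_\chi\rangle+h^{\frac{k-1}2}\langle\Gamma e,\psi\rangle .
\]
We have
\[
e=(1-\Theta)\phi-i\int\chi(t)\int_0^t\Theta U(-s)F\,ds\,dt,\qquad h^{-1}Pe=F-\int\chi(t)\Theta U(-t)F\,dt .
\]
The spectral theorem gives $(1-\Theta)\phi=O(h)$. If $t_0$ is small, Egorov's theorem shows that $\Theta U(-s)F=o(1)$ in a fixed neighborhood of $H$, uniformly for $|s|\le t_0$. Let $\zeta$ be a cutoff supported in this neighborhood and equal to one near $H$. Since $e$ is compactly microlocalized, $\|\zeta e\|+h^{-1}\|P\zeta e\|=o(1)$. By \eqref{e:small}, the term containing $e$ is $o(1)$. Lemma \ref{l:hel}, \eqref{e:box} and \eqref{e:wmeasure} now give
\[
\limsup_{h\to0^+}h^{\frac{k-1}2}|\langle\Gamma\phi,\psi\rangle|\le\Hel(dt\otimes\ms,\chi^2dt\otimes\ns)=\Hel(\ms,\ns)\int\chi=\Hel(\ms,\ns).
\]
\hfill$\square$

\subsection{Proof that equality is attained}
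Let $\psi$ be microlocalized in $K$. Take $t_0$ so small that the geodesics from $\Sigma_K=\Sigma\cap\pi^{-1}(K)$ avoid $H$ for $0<|t|\le t_0$. Take $\chi=1$ on $[-t_0/2,t_0/2]$. Given a nonnegative $a\in\cci(\Sigma)$, choose $\tilde a\in\cci(T^*M)$ with $\tilde a(\varphi_t\rho)=a(\rho)$ for $|t|\le t_0$ and $\rho\in\Sigma_K$. Set $\phi=\Theta\Op(\tilde a)w_\chi$. Then
\[
h^{-1}P\phi=-i\Theta\Op(\tilde a)w_{\chi'}-i\Theta\Op(H_p\tilde a)w_\chi+O(h).
\]
By \eqref{e:wmeasure} the second term is $o(1)$, and the first is $o(1)$ in a neighborhood of $H$ which does not depend on $a$. So $\phi$ is a local quasimode. Its defect measure is $\chi^2dt\otimes a^2\ns$, whence $\ms=a^2\ns$. Proposition \ref{p:emit} with $B_s=\chi(s)\Theta\Op(\tilde a)\Theta$ gives
\[
h^{\frac{k-1}2}\langle\Gamma\phi,\psi\rangle\longrightarrow\int a\,d\ns .
\]
For general $f$, take $a_j\to\sqrt f$ in $L^2(\ns)$ and let $j=j(h)$ tend to infinity slowly. The factor $\Theta$ keeps the resulting sequence compactly microlocalized. \hfill$\square$

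\section{Localizing to $\Sigma$: Proof of Proposition \ref{p:loc} and Theorem \ref{t:weight}}\label{s:glancing}

Throughout this section $u$ is compactly microlocalized and $\|u\|+h^{-1}\|Pu\|=O(1)$. Both results will follow from the next lemma.

\begin{lemma}\label{l:spec}
Let $v=h^{\frac{k-1}2}\Gamma u$.
\begin{itemize}
\item[(i)] For each $\ep>0$, $\|\one_{R\le-\ep}v\|\to0$.
\item[(ii)] If $k\ge3$, then $\|v\|=O(1)$ and $\limsup_{h\to0^+}\|\one_{R\le\ep}v\|\le C\ep^{1/8}$.
\item[(iii)] If $k\le2$ and $0<\delta\le\frac14$, then
\[
\|v\|\le Ch^{\frac{k-2}4-\delta},\qquad\|\one_{|R|\ge\theta^2}v\|\le C\theta^{\frac{k-2}2-\delta}\quad\text{for }h^{1/2}\le\theta\le1.
\]
\end{itemize}
\end{lemma}

\subsection{Notation}
The hypotheses on $u$ are stable under smooth cutoffs. We may therefore assume that $u$ is supported in a Fermi chart $x=(x',\xb)$, in which $H=\{\xb=0\}$ and $g=g_H+d\xb^2$ at points of $H$. We extend the metric to $\R^n$, keeping this form and making it Euclidean outside a compact set. We use the left quantization and write $\bar D=D_{\xb}$. All symbols are tacitly multiplied by a fixed cutoff, supported over the chart and equal to one near the region where $u$ (or its trace) is microlocalized. This changes the functions below by $O(h^\infty)$. Accordingly, all sets are intersected with a fixed compact set.

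Fix $0<\delta\le\frac14$ and an integer $J\ge1/\delta$. Let $\theta$ range over the powers of two in $[\theta_0,1]$, where $\theta_0=h^{1/(2+2\delta)}$, and put
\[
\ell=\frac h{\theta^2},\qquad\cN_\theta=h^{\frac{1-k}2}\theta^{\frac{k-2}2-\delta}=\Big(\frac\theta h\Big)^{k/2}\ell^{1/2}\theta^{-\delta}.
\]
Then $\ell\le\theta^{2\delta}$, $\ell^J\le\theta$, and $\ell\le h^{\delta/(1+\delta)}$. Also $\cN_{\theta_0}=(\theta_0/h)^{k/2}$.

Let $S_\theta$ be the class of symbols with $|\partial^\alpha a|\le C_\alpha\theta^{-|\alpha|}$. The usual calculus holds in $S_\theta$, uniformly in $\theta$, and each step in an expansion gains a factor $\ell$. If $w$ has semiclassical frequencies $|\xib|\le C\theta$ up to a negligible error, Bernstein's inequality gives
\begin{equation}\label{e:bern}
\|\Gamma w\|\le C(\theta/h)^{k/2}\|w\|+O(h^\infty).
\end{equation}
Fix $\chi\in\cci(\R^k)$, equal to one on the unit ball and supported in the ball of radius two.

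With $q=\frac12(|\xi'|_{g_H}^2-1)$ we have $p=q+\frac12|\xib|^2+O(|\xb|)$. Define $\R^k$-valued functions
\[
\kappa_0=\xib,\qquad\kappa_1(x',\xi')=-\partial_{\xb}p(x',0,\xi',0),\qquad\kappa_{j+1}=H_q\kappa_j\quad(j\ge1).
\]
They satisfy
\begin{equation}\label{e:kappa}
H_p\xb=\xib+O(|\xb|),\qquad H_p\kappa_j=\kappa_{j+1}+O(|\xb|+|\xib|)\quad(j\ge0).
\end{equation}
Let $Z_\theta=\{|\xb|+|\xib|\le C_0\theta\}$, with $C_0$ a large constant. For a set $E$ in phase space let
\[
\tau(E)=\sup_\rho|\{t\in[0,1]:\varphi_t\rho\in E\}|.
\]

\subsection{Two technical lemmas}
\begin{lemma}\label{l:time}
If $a\in S_\theta$ is supported in $E$, then $\|\Op(a)u\|\le C\tau(E)^{1/2}+O(h^\infty)$. Moreover, for $0\le j\le J$, $\alpha\ge\theta$ and $\gamma>0$,
\begin{equation}\label{e:time}
\tau\big(Z_\theta\cap\{|\kappa_j|\le\alpha,\ |\kappa_{j+1}|\ge\gamma\}\big)\le C\theta^{-\delta}\alpha/\gamma .
\end{equation}
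\end{lemma}

\begin{proof}
By Egorov's theorem, for any $N$ and for $0\le t\le1$,
\[
U(-t)\Op(a)^*\Op(a)U(t)=\Op(c_t)+O(h^N),
\]
where $c_t$ is bounded in $S_\theta$ and supported in $\varphi_{-t}(E)$. Hence $\int_0^1c_t\,dt\in\tau(E)S_\theta$, and
\[
\int_0^1\|\Op(a)U(t)w\|^2dt\le(C\tau(E)+O(h^N))\|w\|^2\qquad(w\in L^2).
\]
Apply $\Op(a)$ to the identity $u=U(t)u+i\int_0^tU(s)h^{-1}Pu\,ds$ and average over $t\in[0,1]$. This gives the first claim.

The bound \eqref{e:time} is trivial if $\gamma\le C\theta$. Otherwise \eqref{e:kappa} gives $|H_p\kappa_j|\ge\gamma/2$ on the set in question. So it suffices to prove
\[
\int_0^1|f'|\one_{|f|\le\alpha}\,dt\le C\theta^{-\delta}\alpha
\]
when $f(t)$ is a component of $\kappa_j(\varphi_t\rho)$. Divide $[0,1]$ into $\lceil\theta^{-\delta}\rceil$ equal intervals. On each of them, $f$ is within $C\theta$ of its Taylor polynomial $f_J$ of degree $J$, in the $C^1$ norm. Since $f_J$ has at most $J$ intervals of monotonicity, $\int|f_J'|\one_{|f_J|\le C\alpha}\le C'\alpha$. Summing over the intervals proves the claim.
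\end{proof}

Estimates for normal frequency bands on hypersurfaces go back to Tacy \cite{Tac}. We give a self-contained commutator argument which works in any codimension.

\begin{lemma}\label{l:band}
If $m\in\cci(\R^k\setminus0)$, then $\|\Gamma m(h\bar D/\theta)u\|\le C\cN_\theta$.
\end{lemma}

\begin{proof}
After a partition of unity and a rotation of $\xb$, we may assume that $\xib_1\ge2c>0$ on $\supp m$. Choose a real Schwartz function $\eta$ with $\eta(0)=1$ and $\supp\hat\eta\subset(-c/2,c/2)$. For a small fixed $\ep>0$ put
\[
X=\chi\Big(\frac{\xb}{\ep\theta}\Big)m\Big(\frac{h\bar D}\theta\Big),\qquad w=Xu,\qquad z=\eta\Big(\frac{\theta\xb_1}h\Big)w,\qquad\Phi=\int_{-\infty}^{\theta\xb_1/h}\eta^2 .
\]
Then $\Gamma z=\Gamma m(h\bar D/\theta)u$. Let
\[
V=\tfrac ih[P,\xb_1]=hD_{\xb_1}+\sum_jO(|\xb|)hD_{x_j}+O(h).
\]
As $P$ is a second order differential operator, we have the exact identity $\frac ih[P,\Phi]=\frac\theta h\,\eta V\eta$, where $\eta$ stands for $\eta(\theta\xb_1/h)$.

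The function $z$ is supported in $|\xb|\le2\ep\theta$. Up to $O(h^\infty)$, its frequencies satisfy $\xib_1\ge c\theta$, $|\xib|\le C\theta$ and $|\xi'|\le C$. The volume density differs from its value on $H$ by $O(|\xb|)$. Hence, for small $\ep$, we have $\langle Vz,z\rangle\ge\frac c2\theta\|z\|^2-O(h^\infty)$. It follows that
\begin{equation}\label{e:flux}
\ell^{-1}\|z\|^2\le C|\langle h^{-1}Pw,\Phi w\rangle|+O(h^\infty).
\end{equation}
By \eqref{e:kappa},
\[
h^{-1}Pw=Xh^{-1}Pu+\Op(b)u+O(h^\infty),\qquad b=\theta^{-1}\kappa_1\cdot b_1+b_0,
\]
with $b_0,b_1\in S_\theta$ supported in $Z_\theta$. Since $\Phi$ is bounded, the first term contributes $O(1)$ to \eqref{e:flux}.

For the second term, take a partition of unity $1=\sum e_j(x',\xi')$ with $O(\log(2/\theta))$ terms. We choose $e_j\in S_\theta$ supported where $|\kappa_1|\asymp2^j\theta$ for $j\ge1$, and where $|\kappa_1|\le C\theta$ for $j=0$. Let $\tilde e_j$ be similar cutoffs, equal to one near $\supp e_j$. Their quantizations commute with $\Phi$, so
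\[
|\langle\Op(b)u,\Phi w\rangle|\le C\sum_j\|\Op(e_j)\Op(b)u\|\,\|\Op(\tilde e_j)^*Xu\|+O(h^\infty).
\]
The operators in the $j$th term have symbols in $2^jS_\theta$ and $S_\theta$ respectively, supported in $Z_\theta\cap\supp\tilde e_j$. This set has $\tau\le C2^{-j}\theta^{-\delta}$: for $j=0$ this is trivial, and otherwise it is \eqref{e:time} for the pair $\kappa_0,\kappa_1$. By Lemma \ref{l:time}, each term of the sum is at most $C\theta^{-\delta}$. Therefore $\|z\|^2\le C\ell\theta^{-2\delta}$, and \eqref{e:bern} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:spec}}
We use two standard facts; compare \cite[Section 3]{Bro}. First, the trace of a tempered, compactly microlocalized $w$ satisfies
\begin{equation}\label{e:wf}
\WF(\Gamma w)\subset\pi(\WF(w)\cap T_H^*M).
\end{equation}
Second, by ellipticity, cutting $u$ off to any fixed neighborhood of $S^*M$ changes it by $O(h)$ in every semiclassical Sobolev norm. This changes $v$ by $O(h^{1/2})$. Together these facts give (i).

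Let $X_\theta=\chi(h\bar D/\theta)$. Lemma \ref{l:band} applies to $X_\theta-X_{\theta/2}$ and, by compact microlocalization, to $1-X_1$. For the smallest value of $\theta$, \eqref{e:bern} gives $\|\Gamma X_\theta u\|\le C\cN_\theta$.

Suppose that $k\ge3$, and take $\delta=\frac14$. Summing a geometric series gives $\|v\|=O(1)$ and $h^{\frac{k-1}2}\|\Gamma X_\theta u\|\le C\theta^{1/4}$. For fixed $\theta$, the two facts above show that $h^{\frac{k-1}2}\one_{R\le\theta^2/2}\Gamma(1-X_\theta)u\to0$. This proves (ii).

Suppose now that $k\le2$. Summing geometric series gives
\begin{equation}\label{e:sums}
\|\Gamma u\|\le C\cN_{\theta_0},\qquad\|\Gamma(1-X_\theta)u\|\le C\cN_\theta,\qquad\|\Gamma|h\bar D|^2X_\theta u\|\le C\theta^2\cN_\theta .
\end{equation}
The first bound proves the first estimate in (iii), and also the second one for $\theta\le\theta_0$. For $\theta\ge\theta_0$ set
\[
y=\Gamma X_\theta u,\qquad b(x',\xi')=\prod_{j=1}^J\chi(\ell^j\kappa_j/\theta)\in S_\theta,\qquad B=\Op(b).
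\]
We will show that
\begin{equation}\label{e:goal}
\|(1-B)y\|\le C\cN_\theta,\qquad\|RBy\|\le C\theta^2\cN_\theta .
\end{equation}
Together with \eqref{e:sums} and the spectral theorem, this gives $\|\one_{|R|\ge\theta^2}\Gamma u\|\le C\cN_\theta$, as required.

Let $a(x',\xi')\in S_\theta$ vanish on the set where $|\kappa_j|<\theta\ell^{-j}$ for all $1\le j\le J$. We have
\[
\Op(a)y=\Gamma\Op\big(a\,\chi(\xb/\theta)\chi(\xib/\theta)\big)u.
\]
At a point of the support of this symbol, let $j\ge1$ be the least index with $|\kappa_j|\ge\theta\ell^{-j}$. Then $|\kappa_{j-1}|\le2\theta\ell^{1-j}$. By \eqref{e:time}, the support has $\tau\le C\ell\theta^{-\delta}$. Lemma \ref{l:time} and \eqref{e:bern} therefore give
\begin{equation}\label{e:outside}
\|\Op(a)y\|\le C\cN_\theta .
\end{equation}
Taking $a=1-b$ proves the first half of \eqref{e:goal}.

Next, $H_q\kappa_j=\kappa_{j+1}$ and $\ell^{J+1}\le\theta$ imply that $\ell H_qb\in S_\theta$. Since $h=\theta^2\ell$, we obtain $[R,B]=\theta^2\Op(a)+O(h^\infty)$ with $a$ as in \eqref{e:outside}. So $\|[R,B]y\|\le C\theta^2\cN_\theta$, and it remains to estimate $BRy$.

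At points of $H$ we have $2P=|h\bar D|^2-R+hL$, with $L$ a first order semiclassical differential operator. Hence
\[
Ry=\Gamma|h\bar D|^2X_\theta u-2\Gamma[P,X_\theta]u-2\Gamma X_\theta Pu+h\Gamma LX_\theta u .
\]
By \eqref{e:bern}, the last two terms are $O(h(\theta/h)^{k/2})$, and this is $O(\theta^2\cN_\theta)$. By \eqref{e:kappa} and \eqref{e:bern}, up to an error of the same size,
\[
\Gamma[P,X_\theta]u=-ih\theta^{-1}\Op(\kappa_1)\cdot\Gamma(\nabla\chi)(h\bar D/\theta)u .
\]
Now $\|B\Op(\kappa_1)\|\le C\theta/\ell$ and $h/\ell=\theta^2$. Lemma \ref{l:band} and \eqref{e:sums} thus give $\|BRy\|\le C\theta^2\cN_\theta$. This proves \eqref{e:goal}. \hfill$\square$

\subsection{Conclusion}
Let $k\le2$ and $s>\frac{2-k}4$, and choose $\delta<s-\frac{2-k}4$. Decompose $v$ spectrally into the pieces $|R|\le h$, $|R|\asymp\theta^2$ for dyadic $\theta\in[h^{1/2},1]$, and $|R|\ge1$. By (iii), and compact microlocalization for the last piece,
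\[
\|(h+|R|)^sv\|\le Ch^{s+\frac{k-2}4-\delta}+C\sum_\theta\theta^{2s+\frac{k-2}2-\delta}+C=O(1).
\]
This is Theorem \ref{t:weight}.

For $k\ge3$, Proposition \ref{p:loc} is immediate from (ii). For $k\le2$, let $s$ be as in \eqref{e:adm} and apply Theorem \ref{t:weight} with an exponent $s'\in(\frac{2-k}4,s)$. This gives $\langle v,\psi\rangle=O(1)$. It also shows that the spectral region $|R|\le2\ep$ contributes $O((h+\ep)^{s-s'})$ to $\langle v,\psi-\beta(R/\ep)\psi\rangle$. The region $R<-2\ep$ contributes $o(1)$ by (i). \hfill$\square$

\section{The Emitted Wave: Proof of Proposition \ref{p:emit}}\label{s:emit}

The following computation is similar to the one for Helmholtz equations with a source on a submanifold; see \cite{Roy}. Let $T=h^{k-1}\int\Gamma B_sU(s)\Gamma^*ds$. It suffices to show that, on functions microlocalized in $K$, the operator $T$ is pseudodifferential with principal symbol
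\begin{equation}\label{e:symbol}
(2\pi)^{1-k}r^{k-2}\int_{S^{k-1}}\sigma(B_0)(x',\xi'+r\omega)\,d\omega .
\end{equation}
By a partition of unity, we may assume that $\psi$ is microlocalized near one point $\rho_0'\in K$, and work in Fermi coordinates. There $\Gamma^*\psi=\psi(x')\delta(\xb)$, and its semiclassical Fourier transform is $\hat\psi(\xi')$.

For small $s$, the parametrix for the propagator \cite[Chapter 10]{Zwo} gives, up to a negligible error,
\[
B_sU(s)F(x)=(2\pi h)^{-n}\int e^{\frac ihS(s,x,\xi)}b(s,x,\xi;h)\hat F(\xi)\,d\xi .
\]
Here $b$ is a compactly supported symbol with $b|_{s=0}=\sigma(B_0)+O(h)$. The phase solves $\partial_sS+p(x,\partial_xS)=0$ with $S|_{s=0}=x\cdot\xi$. Thus $S=x\cdot\xi-s\tilde p(s,x,\xi)$, where $\tilde p|_{s=0}=p$. It follows that $T\psi=\Op(I)\psi+O(h^\infty)$, with
\[
I(x',\xi')=h^{k-1}(2\pi h)^{-k}\iint e^{-\frac ihs\tilde p(s,x',0,\xi',\xib)}\,b(s,x',0,\xi',\xib;h)\,ds\,d\xib .
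\]
As $t_0$ is small, only $(x',\xi')$ near $\rho_0'$ matter, and there $r$ is bounded below.

Since $\partial_s(s\tilde p)=\frac12(|\xib|^2-r^2)+O(s)$, integration by parts in $s$ removes the region $|\xib|\le r/2$. Write $\xib=\varrho\omega$ in polar coordinates. Then $\partial_\varrho(s\tilde p)=s(\varrho+O(s))$. So for each $\omega$, the only critical point in $(s,\varrho)$ is $(0,r)$. The critical value is zero, and the Hessian has determinant $-r^2$ and signature zero. By stationary phase with parameters, $I$ is a symbol, with leading term
\[
h^{k-1}(2\pi h)^{-k}\cdot2\pi h\,r^{-1}\cdot r^{k-1}\int_{S^{k-1}}\sigma(B_0)(x',\xi'+r\omega)\,d\omega .
\]
This is \eqref{e:symbol}. \hfill$\square$

\section{Recurrence: Proof of Theorems \ref{t:dyn} and \ref{t:quant}}\label{s:rec}

For $\mu\in\mathcal I$ and nonnegative Borel functions $\chi$ on $\R$ and $b$ on $\Sigma$, we have
\begin{equation}\label{e:campbell}
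\int\sum_{t:\,\varphi_t\rho\in\Sigma}\chi(t)b(\varphi_t\rho)\,d\mu(\rho)=\int\chi\,dt\int_\Sigma b\,d\ms .
\end{equation}
When $b$ has compact support and $\chi$ is supported in a short interval, this follows from \eqref{e:box} and invariance. The general case follows by additivity.

\subsection{The upper bounds}
Every subsequence of a quasimode has a further subsequence with a defect measure in $\mathcal I$. Theorem \ref{t:main} therefore gives $\cM(\nu)\le\cD(\nu)$. Since (D) says that $\cD(\nu)=0$, this proves Theorem \ref{t:dyn}(a).

For the second inequality in \eqref{e:quant}, let $\mu\in\mathcal I$ and $E_\ep=E\cap\{r\ge\ep\}$. For $\delta>0$, the function $G=(F_E+\delta)^{-1}$ is bounded and flow invariant. By \eqref{e:campbell}, Birkhoff's theorem and bounded convergence,
\[
\int_{E_\ep}G\,d\ms=\lim_{T\to\infty}\int G(\rho)\,\frac{\#\{t\in[0,T]:\varphi_t\rho\in E_\ep\}}T\,d\mu(\rho)\le1 .
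\]
Let $\ep,\delta\to0$, and write $\ms=f\ns+\lambda^\Sigma$. We obtain $\int F_E^{-1}f\,d\ns\le1$, and in particular $f=0$ almost everywhere on $\{F_E=0\}$. The Cauchy--Schwarz inequality gives $(\int\sqrt f\,d\ns)^2\le\int F_E\,d\ns$.

To prove Corollary \ref{c:restr}, take $\psi_h=h^{\frac{k-1}2}\Gamma\phi_h$, which is bounded by Lemma \ref{l:spec}(ii). Pass to a subsequence along which $\|\psi_h\|^2$ tends to its upper limit $m$ and $\psi_h$ has a defect measure $\nu$. The mass of $\nu$ is at most $m$, and \eqref{e:quant} gives $m^2\le\int F_\Sigma\,d\ns$. The corollary follows from \eqref{e:measures}. \hfill$\square$

\subsection{The converse for hypersurfaces}
Let $k=1$. We construct quasimodes from Gaussian beams along long geodesic segments. Long time averages of wave packets are a standard source of quasimodes; see for instance \cite{EN}. The set $\cP$ needs separate treatment, because a quantization condition appears there.

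\begin{lemma}\label{l:periodic}
Each $\rho_0\in\cP\cap\Sigma$ has a connected neighborhood $V$ in $\Sigma$ on which $\varphi_L=\mathrm{id}$ for some $L>0$, and in which the points of least period $L$ are dense.
\end{lemma}

\begin{proof}
Consider the Poincar\'e map of the orbit of $\rho_0$, on a small neighborhood of $\rho_0$ in $\Sigma$. The periods of nearby points are bounded, so its germ has a finite order $N$. The flow preserves the canonical contact form, so the time of the $N$th return is a constant $L$. Near a fixed point, a map of finite order is conjugate to its differential. Hence the points of exact order $N$ are dense.
\end{proof}

We recall the leading order Gaussian beam \cite{Ral}; see \cite[Section 3]{DKLS} for geodesics with self-intersections. Let $(t,y)$ be Fermi coordinates along the geodesic of $\rho\in S^*M$. Let $Y(t)$ be the complex matrix of normal Jacobi fields in a parallel orthonormal frame, with $Y(0)=\mathrm{Id}$ and $Y'(0)=i\,\mathrm{Id}$. Then $Y$ is invertible, and $Y'Y^{-1}$ is symmetric with imaginary part $(YY^*)^{-1}$. The function
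\[
G_\rho=(\pi h)^{-\frac{n-1}4}(\det Y)^{-1/2}\exp\Big(\frac ih\big(t+\tfrac12Y'Y^{-1}y\cdot y\big)\Big),
\]
cut off to small $|y|$, is microlocalized on the orbit of $\rho$. On bounded time intervals it satisfies $\int|G_\rho|^2dy\to1$ and $PG_\rho=O_{L^2}(h^{3/2})$. It is transferred to $M$ by summing over preimages.

Suppose that $\varphi_t\rho\in\Sigma$. Near the crossing, $H$ is a graph over the $y$ variables, with area element $dy/r$ at $y=0$. Taylor expansion of the phase shows that the part of the beam with parameter near $t$ has trace
\begin{equation}\label{e:trace}
e^{it/h}\,r(\varphi_t\rho)^{-1/2}\,e_{\rho,t}+o_{L^2(H)}(1).
\end{equation}
Here $e_{\rho,t}$ is a normalized Gaussian wave packet centered at $\pi\varphi_t\rho$, whose profile on the scale $h^{1/2}$ does not depend on $h$. The inner product of two such packets converges as $h\to0$, and the limit is zero if their centers differ.

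Let $V$ and $L$ be as in Lemma \ref{l:periodic}, and let $W=\bigcup_t\varphi_t(V)$, a connected open subset of $S^*M$. For $\rho\in W$ all Jacobi fields are $L$-periodic, so $\det Y(t+L)=\pm\det Y(t)$. After time $L$ the beam therefore returns to itself multiplied by $\iota e^{iL/h}$, with $\iota^4=1$. By continuity, $\iota$ does not depend on $\rho\in W$. So all these beams close up when $1/h$ lies in the arithmetic progression
\begin{equation}\label{e:BS}
\iota e^{iL/h}=1 .
\end{equation}

\begin{proposition}\label{p:lower}
Let $k=1$, and let $\nu$ be the defect measure of an admissible sequence. Suppose that $\mu\in\mathcal I$ satisfies either {\rm(I)} $\mu(\cP)=0$, or {\rm(II)} $\supp\mu$ is contained in one of the sets $W$ above. Then $\cM(\nu)\ge\frac12\Hel(\ms,\ns)$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a sheet.} Write $\ms=f\ns+\lambda^\Sigma$ and let $c<\frac12\int\sqrt f\,d\ns$. Over each point of $B^*H$, select the one of its two lifts at which $f$ is larger. By inner regularity there is a compact $K\subset\Sigma$ on which $\pi$ is injective, $f>0$ and $\lambda^\Sigma$ vanishes, and such that $\int_K\sqrt f\,d\ns>c$. The function $a_0=f^{-1/2}\one_K$ lies in $L^2(\ms)$, and
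\begin{equation}\label{e:a0}
\int a_0\,d\ms>c,\qquad\pi_*(ra_0^2\ms)=\nu|_{\pi(K)} .
\end{equation}
Fix a compact neighborhood of $K$ in $\Sigma$ on which $\pi$ is still injective. Let $a\in C_c(\Sigma)$ be real, supported there, and close to $a_0$ in $L^2(\ms)$.

\emph{Step 2: the quasimode.} In case (I), take $T$ large, $I=[0,T]$, and a real $\chi\in\cci((0,T))$ with $\|\chi\|_{L^2}=1$ and $\|\chi'\|_{L^2}\le C/T$. In case (II), take $I=\R/L\Z$ and $\chi=L^{-1/2}$, and impose \eqref{e:BS}. Call $\rho$ good if $t\mapsto\varphi_t\rho$ is injective on $I$; in case (II) we consider only $\rho\in W$. The good points form an open set. Its closure contains $\supp\mu$, by the definition of $\cP$ in case (I) and by Lemma \ref{l:periodic} in case (II).

Orbit segments are nowhere dense. We can therefore approximate $\mu$ weakly by finitely supported probability measures $\sum w_i\delta_{\rho_i}$, where the $\rho_i$ are good and the segments $\varphi_I(\rho_i)$ are pairwise disjoint. For $b\in C_c(\Sigma)$, the function
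\[
Sb(\rho)=\sum_{t\in I,\ \varphi_t\rho\in\Sigma}\chi(t)^2b(\varphi_t\rho)
\]
is continuous, because $\Sigma$ is a hypersurface in $S^*M$ transversal to the flow. By \eqref{e:campbell},
\begin{equation}\label{e:approx}
\sum_iw_iSb(\rho_i)\longrightarrow\int b\,d\ms\qquad\text{as }\textstyle\sum w_i\delta_{\rho_i}\to\mu .
\end{equation}
For numbers $z_i$ of modulus one, put $\phi=\sum_iz_i\sqrt{w_i}\,\chi G_{\rho_i}$. Different points of the segments are different points of $S^*M$. Hence, as $h\to0$, we have $\|\phi\|\to1$ and $h^{-1}\|P\phi\|\to\|\chi'\|_{L^2}$.

\emph{Step 3: the test function.} Let $\nu_2=\nu-\nu|_{\pi(K)}$, and let $s>\frac14$ be an exponent in \eqref{e:adm} for a sequence with defect measure $\nu$. By monotone convergence, $\int|1-|\xi'|^2|^{-2s}d\nu<\infty$. We approximate $\nu_2$ weakly by finitely supported measures $\nu_2'$ whose masses and corresponding integrals stay bounded. We may place their atoms off $S^*H$, and off the countably many projections of points at which the segments cross $\Sigma$. Let $\psi^{(2)}$ be a finite sum of Gaussian wave packets with defect measure $\nu_2'$, and put
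\[
\psi=\psi^{(2)}+\sum_i\sum_{t\in I,\ \varphi_t\rho_i\in\Sigma}z_i\sqrt{w_i}\,\chi(t)\,e^{it/h}\,(r^{1/2}a)(\varphi_t\rho_i)\,e_{\rho_i,t}.
\]
The sum is finite. Its packets have distinct centers, since $\pi$ is injective on $\supp a$. So the defect measure $\nu'$ of $\psi$ is given by
\[
\int b\,d\nu'=\int b\,d\nu_2'+\sum_iw_iS(ra^2\,b\circ\pi)(\rho_i),
\]
and $\|(h+|R|)^{-s}\psi\|^2\to\int|1-|\xi'|^2|^{-2s}d\nu'$. By \eqref{e:a0} and \eqref{e:approx}, we can make $\nu'$ as close to $\nu$ as we wish, keeping its mass and this integral bounded.

\emph{Step 4: the inner product.} By \eqref{e:wf}, only crossings above the center of a packet contribute to its inner product with $\Gamma\phi$. Thus \eqref{e:trace} gives, uniformly in the $z_i$,
\[
\langle\Gamma\phi,\psi\rangle=\sum_iw_iSa(\rho_i)+\sum_{(i,t)\ne(j,t')}c_{i,t,j,t'}\,z_i\overline{z_j}\,e^{i(t-t')/h}+o(1).
\]
The second sum is finite, and its coefficients do not depend on $h$ or on the $z_i$. Averaging over the $z_i$ removes the terms with $i\ne j$. Averaging over $1/h$ removes the others. In case (II) this average is taken along \eqref{e:BS}, and we use that $t-t'\notin L\Z$. Consequently, for any $\ep>0$ there are arbitrarily small $h$, and choices of the $z_i$, for which the second sum has real part at least $-\ep$. By \eqref{e:a0} and \eqref{e:approx}, the first sum exceeds $c$ when the approximations are good enough.

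\emph{Step 5: the diagonal sequence.} At the $N$th stage we choose $a$, then $T$, then $\sum w_i\delta_{\rho_i}$ and $\nu_2'$, and finally $h$ and the $z_i$, so that all the errors above are at most $1/N$. For the defect measure we test against the first $N$ elements of a countable dense family of symbols. We replace $\phi$ by $\Theta\phi/\|\Theta\phi\|$, which is harmless because $\Theta\phi=\phi+O(h^\infty)$ at each stage. The result is a quasimode and an admissible sequence with defect measure $\nu$, for which $\liminf|\langle\Gamma\phi,\psi\rangle|\ge c$.
\end{proof}

If $\nu$ is a probability measure with compact support in $B^*H$, all the packets can be centered in a fixed compact subset of $B^*H$. Applying a fixed cutoff and normalizing then gives $\|\psi_h\|=1$ and $\WF(\psi_h)\Subset B^*H$.

\begin{proof}[End of the proof of Theorems \ref{t:quant} and \ref{t:dyn}(b)]
Suppose that $\ns(\cP\cap\Sigma)=0$, and let $\mu\in\mathcal I$ have $\Hel(\ms,\ns)>0$. Restricting $\mu$ to the complement of $\cP$ and normalizing does not decrease the affinity. Case (I) of Proposition \ref{p:lower} then gives $\cM(\nu)\ge\frac12\cD(\nu)$.

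Suppose instead that $\ns(\cP\cap\Sigma)>0$. Take $\rho_0\in\cP\cap\supp\ns$, and a compact neighborhood $V'$ of $\rho_0$ inside the set $V$ of Lemma \ref{l:periodic}. Let
\[
\mu=c\int_0^L(\varphi_t)_*(\ns|_{V'})\,dt,
\]
with $c>0$ chosen so that $\mu\in\mathcal I$. By \eqref{e:box}, $\ms\ge c\,\ns|_{V'}$. Case (II) gives $\cM(\nu)>0$. In both cases, the failure of (D) implies the failure of (O).
\end{proof}

\subsection{The converse fails in codimension two}
We now prove Theorem \ref{t:dyn}(c). The example contains a periodic flow of the type introduced by Katok \cite{Kat}, whose quantization condition cannot be met.

Let $M=S^2\times(\R/2\pi\Z)$, with coordinate $z$ on the circle and dual variable $\zeta$. For $\eta\in T^*S^2$ let $|\eta|$ be the round norm. Let $\Omega=\eta(\partial_\vartheta)$ be the angular momentum, where $\vartheta$ is the longitude, so that $|\Omega|\le|\eta|$. Define an analytic metric by
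\[
|\xi|_g^2=|\eta|^2-(\zeta-\Omega/3)^2+2\zeta^2=|\eta|^2-\tfrac29\Omega^2+(\zeta+\Omega/3)^2 .
\]
Let $y_0$ lie on the equator, and put
\[
H=\{y_0\}\times\R/2\pi\Z,\qquad\sigma=2^{-1/2},\qquad\nu=\frac{dz}{2\pi}\otimes\delta_{\zeta=\sigma}.
\]
On $T^*H$ we have $|\zeta|_{g_H}^2=\frac78\zeta^2$, so $\supp\nu\subset B^*H$. The measure $\nu$ is the defect measure of normalized exponentials, which are admissible.

\emph{Condition {\rm(D)} fails.} The variable $\zeta$ is conserved, and on $\{\zeta=\sigma\}$
\[
|\xi|_g^2-1=(|\eta|+\Omega/3-\sigma)(|\eta|-\Omega/3+\sigma).
\]
The second factor is positive. So the motion in $T^*S^2$ is a time change of the Hamilton flow of $|\eta|+\Omega/3$, which is $6\pi$-periodic. Each $\rho\in\supp\ns$ therefore returns, after a time $T(\rho)$ depending continuously on $\rho$, to a translate of itself in $z$. Neither the time nor the translation depends on $z$, so this map preserves $\ns$. Hence
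\[
\mu=c\int\int_0^{T(\rho)}\delta_{\varphi_t\rho}\,dt\,d\ns(\rho)
\]
belongs to $\mathcal I$ for a suitable $c>0$, and $\ms\ge c\,\ns$.

\emph{Condition {\rm(O)} holds.} Put $\lambda=1/h$ and
\[
Q=-\Delta_{S^2}+\tfrac14-(D_z-D_\vartheta/3)^2+2D_z^2 .
\]
Let $\mathcal J$ be the density of the volume of $g$ with respect to the product measure. It is constant on $H$. The difference $\mathcal J^{1/2}(-\Delta_g)\mathcal J^{-1/2}-Q$ is a real symmetric differential operator of order at most one, so it has order zero. If $\phi$ is a quasimode, then $u=\mathcal J^{1/2}\phi$ therefore satisfies $\|(Q-\lambda^2)u\|=o(\lambda)$. The operator $Q$ has the eigenbasis $Y_l^je^{imz}$, $|j|\le l$, with eigenvalues
\[
(l+\tfrac12)^2-(m-j/3)^2+2m^2 .
\]

Let $\psi$ be admissible with defect measure $\nu$, and let $\ep=\ep(h)$ tend to zero slowly. By \eqref{e:small}, we may replace $u$ by its spectral projection to $|Q-\lambda^2|\le\ep\lambda$. The part of $\psi$ with Fourier modes $|hm-\sigma|>\ep$ is admissible and has defect measure zero. By Theorem \ref{t:main} we may discard it. By the Cauchy--Schwarz inequality, it now suffices to show, uniformly for $|hm-\sigma|\le\ep$, that
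\begin{equation}\label{e:count}
\sum_{(l,j)\in\Lambda_m}|Y_l^j(y_0)|^2=o(\lambda).
\end{equation}
Here $E=\lambda^2-2m^2=O(\ep\lambda^2)$, and
\[
\Lambda_m=\big\{(l,j):\ |j|\le l,\ |(l+\tfrac12)^2-(m-j/3)^2-E|\le\ep\lambda\big\}.
\]

On $\Lambda_m$ we have $|j|\le m+|j|/3+o(\lambda)$, so $|j|\le2m$. For real $j\in[-2m,2m]$ set
\[
G(j)=\sqrt{(m-j/3)^2+E}-(m-j/3).
\]
With $\tau=|E|/\lambda=O(\ep\lambda)$, the function $G$ is monotone and satisfies $|G|\asymp\tau$ and $|G'|\asymp\tau/\lambda$. Each $(l,j)\in\Lambda_m$ satisfies
\begin{equation}\label{e:lattice}
l+\tfrac12=m-j/3+G(j)+O(\ep).
\end{equation}
So $j$ determines $l$, we have $l\asymp\lambda$, and $G(j)$ lies within $O(\ep)$ of $\frac16+\frac13\Z$. Since this set does not contain zero, $\Lambda_m$ is empty unless $\tau\ge c>0$. In that case $G$ comes within $O(\ep)$ of $O(\tau)$ points of the set, each time for $O(1+\ep\lambda/\tau)$ integers $j$. Thus $\#\Lambda_m=O(\ep\lambda)$.

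On the equator, $|Y_l^j(y_0)|^2$ vanishes if $l+j$ is odd. Otherwise it equals $\frac{2l+1}{4\pi}c_{(l+j)/2}\,c_{(l-j)/2}$, where $c_i=4^{-i}\binom{2i}i$. Hence
\[
|Y_l^j(y_0)|^2\le C\lambda^{1/2}(1+l-|j|)^{-1/2}\qquad\text{on }\Lambda_m.
\]
By \eqref{e:lattice} and the bound $G'=o(1)$, each value of $l-|j|$ occurs at most once for each sign of $j$. The sum in \eqref{e:count} is therefore at most
\[
C\lambda^{1/2}(\#\Lambda_m)^{1/2}=O(\ep^{1/2}\lambda).
\]
This proves \eqref{e:count}, and completes the proof of Theorem \ref{t:dyn}. \hfill$\square$

\end{document}
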